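\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\grad}{\nabla}
\newcommand{\ginfdel}{\Delta^\gamma_\infty}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Principal eigenvalues of the infinity Laplacian]
{Principal eigenvalues of infinity Laplacian operators with gradient:
short proofs without the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Vo proved that, for an infinity Laplacian with a homogeneous
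gradient term and a potential, the eigenvalues with a positive eigenfunction in
$\RN$ form the half-line $(-\infty,\lambda_1]$. We give a short proof from the
definition of viscosity solution. A Harnack estimate makes the set of
normalized positive supersolutions compact, and the eigenfunctions are limits
of minimizers of a simple quotient on this set. The same estimate gives a
direct proof of their theorem that two definitions of the principal eigenvalue
agree in smooth bounded domains. No Dirichlet problem is solved, and no
comparison principle or doubling of variables is used.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Berestycki, Nirenberg and Varadhan \cite{BNV}, the principal
eigenvalue of an operator without variational structure is usually defined
through positive supersolutions. For the infinity Laplacian in bounded domains
this approach was developed in \cite{J07,P11,BV20}, among other works, and
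Biswas and Vo \cite{BV} carried it to the whole space. The purpose of this
paper is to give elementary proofs of the basic results of \cite{BV}. The main
one is the description of all eigenvalues with a positive eigenfunction in
$\RN$ (Theorem~\ref{T-RN}). We also prove the Harnack inequality behind it
(Theorem~\ref{T-Har}) and the companion result in bounded domains
(Theorem~\ref{T-bdd}). These three theorems are numbered as in \cite{BV}.

Throughout, $\gamma\in[0,2]$, $h=3-\gamma$, and
$$
\sL u=\ginfdel u+H(x,\grad u),\qquad
\ginfdel u=|\grad u|^{-\gamma}\langle D^2u\,\grad u,\grad u\rangle .
$$
The Hamiltonian $H:\RN\times\RN\to\R$ is continuous, and $H(x,tq)=t^hH(x,q)$
for $t>0$. The potential $c:\RN\to\R$ is continuous. Nothing is assumed about
$H$ or $c$ as $|x|\to\infty$. Equations and inequalities are understood in the
viscosity sense, recalled in Section~\ref{S-Har}, and the inequality that
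concerns us is
\begin{equation}\label{E-super}
\sL\psi+(c(x)+\lambda)\psi^{h}\le 0 .
\end{equation}

For a bounded domain $\cO$ there are two natural definitions:
\begin{align*}
\lambda_\cO&=\sup\{\lambda\;:\;\text{\eqref{E-super} holds in $\cO$ for some
$\psi\in\cC(\bar\cO)$ with $\inf\nolimits_{\cO}\psi>0$}\},\\
\lambda_1(\cO)&=\sup\{\lambda\;:\;\text{\eqref{E-super} holds in $\cO$ for some
$\psi\in\cC(\bar\cO)$ with $\psi>0$ in $\cO$}\}.
\end{align*}

\begin{theorem}\label{T-bdd}
If $\cO$ is a bounded $\cC^2$ domain, then $\lambda_1(\cO)=\lambda_\cO$. This
remains true if $\cC(\bar\cO)$ is replaced by $\cC(\cO)$ in the definition of
$\lambda_1(\cO)$.
\end{theorem}

The proof in \cite{BV} takes a Dirichlet principal eigenfunction, estimates it
near the boundary, and compares its logarithm with that of a power
$\psi^\alpha$. We need no eigenfunction. If $\psi$ is admissible for
$\lambda_1(\cO)$, we check that
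$$
\min\{\psi^\alpha,\ \dist(\cdot,\partial\cO)^\beta\}+\varepsilon
$$
is admissible for $\lambda_\cO$, with an arbitrarily small loss in $\lambda$.
The use of $\psi^\alpha$ together with Hopf's lemma is taken from \cite{BV},
and so is the device of adding a small constant, which is used there in $\RN$.

We turn to the whole space.

\begin{definition}
The generalized principal eigenvalue of $\sL+c$ in $\RN$ is
$$
\lambda_1=\sup\{\lambda\;:\;\text{\eqref{E-super} holds in $\RN$ for some
positive $\psi\in\cC(\RN)$}\}.
$$
We write $\sE$ for the set of $\lambda\in\R$ such that
$\sL\psi+(c(x)+\lambda)\psi^h=0$ has a positive solution $\psi\in\cC(\RN)$.
\end{definition}

\begin{theorem}\label{T-RN}
If $\lambda_1>-\infty$, then $\lambda_1$ is finite and
$\sE=(-\infty,\lambda_1]$.
\end{theorem}

For linear operators see Berestycki and Rossi \cite[Theorem~1.4]{BR15}. The
only earlier proof that we know for $\sL$ is the one in \cite{BV}. It passes to
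the limit in Dirichlet eigenfunctions on large balls when $\lambda=\lambda_1$,
and in solutions of inhomogeneous Dirichlet problems when $\lambda<\lambda_1$.
It thus rests on two existence results, a Lipschitz estimate and a strong
maximum principle from \cite{BV20}, and on a comparison principle proved with
the theorem on sums \cite[Theorem~3.2]{CIL}.

None of these results is invoked here. For every $\lambda\le\lambda_1$, we
minimize
$$
\frac{1}{u(y_n)}\int_{\{|x|<n\}}u\,dx,\qquad |y_n|=n,
$$
over the positive supersolutions $u$ in $\RN$. A minimizer exists by
compactness. It solves the equation in $\{|x|<n\}$, because otherwise it could
be lowered there. Then we let $n\to\infty$.

The ingredients of this argument have well-known sources. The lowering step is
the bump construction in Ishii's version of Perron's method \cite{I87},
\cite[Section~4]{CIL}. Sending the pole $y_n$ to infinity is the Busemann
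construction of weak KAM theory; see \cite{C01,B12}, and \cite{FM07} for the
weak KAM theorem on noncompact manifolds. The link is that $w=-\log\psi$ turns
\eqref{E-super} into a viscous Hamilton--Jacobi inequality with the coercive
term $|\grad w|^{h+1}$. Our minimizers play the role of the maximal
subsolutions studied by Armstrong and Tran \cite[Section~5]{AT15}. Liu and
Mitsuishi \cite{LM22} used Perron's method for a different eigenvalue problem
for the infinity Laplacian, the one arising as a limit of $p$-Laplace problems.

Compactness comes from a Harnack estimate, proved by the barrier method of
Bhattacharya \cite{B01}, which \cite{BV} also follows. For $\gamma=2$ and
positive supersolutions, Mohammed and Pocock \cite{MP26} have already avoided
the doubling of variables by using a barrier on small balls directly as a test
function. Our proof is a variant of theirs. We use the exponential barrier
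familiar from Hopf's lemma \cite{P11}, \cite[Theorem~2.2]{BV20} and from the
exponential cones of \cite{PPS10}. It works on balls of any radius, so a single
inequality supplies the Harnack inequality, equicontinuity and Hopf's lemma.
The main simplification in this paper lies in how Theorems~\ref{T-bdd} and
\ref{T-RN} are deduced from that inequality.

\textit{Section~\ref{S-Har} contains the definitions and the Harnack
inequality. Theorems~\ref{T-bdd} and \ref{T-RN} are proved, independently of
each other, in Section~\ref{S-Proof}.}

\section{Harnack inequality}\label{S-Har}

We write $\sB_r(y)$ for the open ball with center $y$ and radius $r$, and
$\sB_r=\sB_r(0)$. For $q\ne0$ and a symmetric matrix $X$ put
$F^\pm(q,X)=|q|^{-\gamma}\langle Xq,q\rangle$. If $\gamma<2$, put
$F^\pm(0,X)=0$. If $\gamma=2$, let $F^+(0,X)$ and $F^-(0,X)$ be the largest and
the smallest eigenvalue of $X$. Then $F^-\le F^+$, the function $F^-$ is lower
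semicontinuous, and $F^+$ is upper semicontinuous. Both are nondecreasing in
$X$, and $F^\pm(tq,tX)=t^hF^\pm(q,X)$ for $t>0$. For $\varphi$ of class $\cC^2$
let
$$
\sL^\pm\varphi=F^\pm(\grad\varphi,D^2\varphi)+H(x,\grad\varphi).
$$

\begin{definition}[Viscosity solution]
Let $\Omega\subset\RN$ be open, let $u,V\in\cC(\Omega)$, and let $u\ge0$. We
call $u$ a supersolution, and write $\sL u+Vu^h\le0$, if
$$
\sL^-\varphi(z)+V(z)u^h(z)\le0
$$
whenever $\varphi$ is $\cC^2$ near $z\in\Omega$ and $u-\varphi$ has a local
minimum at $z$. We call $u$ a subsolution if $\sL^+\varphi(z)+V(z)u^h(z)\ge0$
whenever $u-\varphi$ has a local maximum at $z$. A solution is a function with
both properties.
\end{definition}

This is the notion used in \cite{BV}. After adding a constant to $\varphi$ we
may assume that $\varphi(z)=u(z)$, and we then say that $\varphi$ touches $u$
from below or from above. After adding $\mp|x-z|^4$ we may assume that the
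extremum is strict. We recall two standard consequences of the definition.

\begin{itemize}
\item[(P1)] Positive multiples of supersolutions are supersolutions, by
homogeneity. A nonnegative $\cC^2$ function $w$ with $\sL^-w+Vw^h\le0$
pointwise is a supersolution, by the monotonicity of $F^-$. The minimum of two
supersolutions is a supersolution, since a function touching it from below
touches one of the two.
\item[(P2)] A locally uniform limit $u$ of supersolutions $u_j$ is a
supersolution, and likewise for subsolutions. Indeed, if $u-\varphi$ has a
strict local minimum (maximum) at $z$, then $u_j-\varphi$ has local minima
(maxima) at points $z_j\to z$, and the inequality passes to the limit by the
semicontinuity of $F^-$ (of $F^+$).
\end{itemize}

For a radial function we have, at points where $t=|x-y|>0$ and $g'(t)\neq0$,
\begin{equation}\label{E-radial}
\ginfdel\, g(|x-y|)=|g'(t)|^{h-1}g''(t).
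\end{equation}

On a bounded open set, continuity and homogeneity give constants
$\theta,\mu\ge0$ such that
\begin{equation}\label{E-bounds}
|H(x,q)|\le\theta|q|^h,\qquad |c(x)+\lambda|\le\mu .
\end{equation}
On that set, the following theorem therefore applies to every nonnegative
function satisfying \eqref{E-super}.

\begin{theorem}[Harnack inequality]\label{T-Har}
Let $\theta,\mu\ge0$, and let $u\in\cC(\Omega)$ be nonnegative with
$$
\ginfdel u-\theta|\grad u|^h-\mu u^h\le0\quad\text{in }\Omega .
$$
Put $k=1+\theta+\mu$ and $g_r(t)=(e^{k(r-t)}-1)/(e^{kr}-1)$. If
$\bar\sB_r(y)\subset\Omega$, then
\begin{equation}\label{E-cone}
u(x)\ge g_r(|x-y|)\,u(y)\quad\text{for all }x\in\sB_r(y).
\end{equation}
In particular, if $\Omega=\sB_1$, then $u(x)\le(1+e^{k/4})^4\,u(y)$ for all
$x,y\in\sB_{1/2}$.
\end{theorem}

\begin{proof}
For \eqref{E-cone} we may assume that $u(y)>0$. Let
$\varphi(x)=g_r(|x-y|)\,u(y)$. Then $u-\varphi\ge0$ at $y$ and on
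$\partial\sB_r(y)$. If \eqref{E-cone} fails, the minimum of $u-\varphi$ over
$\bar\sB_r(y)$ is negative, so it is attained at a point $z$ with $0<|z-y|<r$.
Near $z$ the function $\varphi$ is smooth. With
$a=u(y)\,e^{k(r-|z-y|)}/(e^{kr}-1)$ we have, using \eqref{E-radial},
$$
0\le u(z)<\varphi(z)<a,\qquad |\grad\varphi(z)|=ka,\qquad
\ginfdel\varphi(z)=k^{h+1}a^h .
$$
The definition of supersolution now gives $k^h(k-\theta)\le\mu$. This is false,
because $k\ge1$ and $k-\theta=1+\mu$.

For the last assertion, cut the segment from $x$ to $y$ into four equal pieces.
Apply \eqref{E-cone} with $r=1/2$ to each piece, and note that $g_{1/2}$ is
decreasing with $g_{1/2}(1/4)=(1+e^{k/4})^{-1}$.
\end{proof}

\section{Proofs of main results}\label{S-Proof}

\subsection{Compactness and finiteness of $\lambda_1$}
Let $\sS_\lambda$ be the set of positive $u\in\cC(\RN)$ that satisfy
\eqref{E-super} in $\RN$ and have $u(0)=1$. We give $\cC(\RN)$ the metrizable
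topology of locally uniform convergence.

\begin{lemma}\label{L-compact}
Each $\sS_\lambda$ is compact. If $\lambda_1>-\infty$, then $\lambda_1$ is
finite and $\sS_\lambda\ne\emptyset$ for every $\lambda\le\lambda_1$.
\end{lemma}

\begin{proof}
Fix $R>0$, and choose $\theta,\mu$ so that \eqref{E-bounds} holds in
$\sB_{4R}$. For $u\in\sS_\lambda$ and $x,y\in\sB_R$, apply \eqref{E-cone} in
$\sB_{3R}(x)$ and in $\sB_{3R}(y)$ to get
$$
|\log u(x)-\log u(y)|\le-\log g_{3R}(|x-y|).
$$
The right side is bounded for $|x-y|\le2R$ and tends to $0$ with $|x-y|$. Since
$\log u(0)=0$, the functions $\log u$, $u\in\sS_\lambda$, are uniformly bounded
and equicontinuous on every ball. By the Arzel\`a--Ascoli theorem, every
sequence in $\sS_\lambda$ has a subsequence converging locally uniformly to a
positive function. The limit lies in $\sS_\lambda$ by (P2).

For $\lambda<\lambda_1$ the compact sets $\sS_\lambda$ are nonempty, and they
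decrease as $\lambda$ increases. Hence they have a common element $u$. Whenever
$u-\varphi$ has a local minimum at $z$, with $\varphi$ of class $\cC^2$, we get
$$
\sL^-\varphi(z)+(c(z)+\lambda)u^h(z)\le0\quad\text{for all }\lambda<\lambda_1 .
$$
There is at least one such pair $(\varphi,z)$, because $u+(1-|x|^2)^{-1}$
attains its minimum in $\sB_1$. Therefore $\lambda_1<\infty$. Letting
$\lambda\uparrow\lambda_1$ for each pair shows that $u\in\sS_{\lambda_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T-RN}}
By definition, $\sE\subset(-\infty,\lambda_1]$. Conversely, fix
$\lambda\le\lambda_1$ and write $V=c+\lambda$. For each $n\ge1$ choose a point
$y_n$ with $|y_n|=n$, and for positive $u\in\cC(\RN)$ put
$$
J_n(u)=\frac1{u(y_n)}\int_{\sB_n}u\,dx .
$$
This functional is continuous, so by Lemma~\ref{L-compact} it attains its
minimum over $\sS_\lambda$ at some $u_n$. Since $J_n(v)=J_n(v/v(0))$, the
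function $u_n$ minimizes $J_n$ among all positive supersolutions $v$ in $\RN$.

\smallskip
\noindent{\bf Step 1.} We claim that $u_n$ is a subsolution in $\sB_n$. If not,
some $\cC^2$ function $\varphi$ touches $u_n$ strictly from above at a point
$z\in\sB_n$, and $\sL^+\varphi(z)+V(z)\varphi^h(z)<0$. By upper semicontinuity,
$$
\varphi(x)-\varepsilon>0\quad\text{and}\quad
\sL^+\varphi(x)+V(x)(\varphi(x)-\varepsilon)^h<0
$$
for all $(x,\varepsilon)$ near $(z,0)$. Choose first a small ball $D$ centered
at $z$, with $\bar D\subset\sB_n$, and then a small $\varepsilon>0$. By (P1)
and the strict touching, we can arrange that $\varphi-\varepsilon$ is a
positive supersolution in $D$ and that $\varphi-\varepsilon>u_n$ on
$\partial D$. Define
$$
v=\min\{u_n,\varphi-\varepsilon\}\ \text{ in }D,\qquad
v=u_n\ \text{ in }\RN\setminus D .
$$
Then $v=u_n$ near $\partial D$, so $v$ is a positive supersolution in $\RN$ by
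(P1). Moreover $v\le u_n$, $v(z)<u_n(z)$ and $v(y_n)=u_n(y_n)$. Thus
$J_n(v)<J_n(u_n)$, a contradiction.

\smallskip
\noindent{\bf Step 2.} By Lemma~\ref{L-compact}, a subsequence of $(u_n)$
converges locally uniformly to some $u\in\sS_\lambda$. By Step~1 and (P2), $u$
is also a subsolution in every ball. It is therefore a positive solution in
$\RN$, and $\lambda\in\sE$. \qed

\subsection{Proof of Theorem~\ref{T-bdd}}
Clearly $\lambda_\cO\le\lambda_1(\cO)$. Let $\psi\in\cC(\cO)$ be positive and
satisfy \eqref{E-super} in $\cO$. Both assertions follow if we show that
$\lambda_\cO\ge\lambda$. Write $V=c+\lambda$ and $d(x)=\dist(x,\partial\cO)$
for $x\in\cO$, and choose $\theta,\mu$ so that \eqref{E-bounds} holds in $\cO$.

\smallskip
\noindent{\bf Step 1.} We first note that
\begin{equation}\label{E-hopf}
\inf_{\cO}\,\psi/d>0 .
\end{equation}
By the uniform interior ball condition there is $r>0$ such that each $x\in\cO$
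with $d(x)<r$ satisfies $|x-y|=r-d(x)$ for some $y\in\cO$ with $d(y)=r$.
Applying \eqref{E-cone} around $y$, with radii increasing to $r$, we obtain
$$
\psi(x)\ge g_r(r-d(x))\,\psi(y)\ge\frac{k\,d(x)}{e^{kr}-1}\,
\min_{\{d\ge r\}}\psi .
$$
Since $\psi/d$ also has a positive minimum on the compact set $\{d\ge r\}$,
\eqref{E-hopf} follows.

\smallskip
\noindent{\bf Step 2.} Fix $0<\alpha<\beta<1$, and choose $\rho\in(0,1)$ so
small that
\begin{equation}\label{E-rho}
(\beta t^{\beta-1})^h\Bigl(\theta-\frac{1-\beta}{t}\Bigr)\le-2^h\mu
\quad\text{for }0<t<\rho .
\end{equation}
After multiplying $\psi$ by a small constant, we may assume that the open set
$$
U=\{x\in\cO\;:\;\psi^\alpha(x)<d^\beta(x)\}
$$
contains the compact set $\{d\ge\rho\}$. By \eqref{E-hopf} there is a constant
$C$ with $\psi^\alpha<C\psi^\beta$ in $U$. Since $\beta>\alpha$, this gives
$\inf_U\psi>0$. Hence we can choose $\varepsilon\in(0,1)$ such that
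\begin{equation}\label{E-eps}
\psi^\alpha\ge\alpha(\psi^\alpha+\varepsilon)\quad\text{in }U .
\end{equation}
Put $v=\min\{\psi^\alpha,d^\beta\}+\varepsilon$. As
$\varepsilon\le v\le d^\beta+\varepsilon$, the function $v$ extends
continuously to $\bar\cO$ and has a positive infimum.

\smallskip
\noindent{\bf Step 3.} We claim that
\begin{equation}\label{E-v}
\sL v+\bigl(V-(1-\alpha^{2h})\mu\bigr)v^h\le0\quad\text{in }\cO .
\end{equation}
Let $\varphi$ be a $\cC^2$ function touching
$v-\varepsilon=\min\{\psi^\alpha,d^\beta\}$ from below at $z\in\cO$.

Suppose first that $z\notin U$, so that $d(z)<\rho$ and
$v(z)=d^\beta(z)+\varepsilon\le2$. Let $\xi\in\partial\cO$ be a point nearest
to $z$, and let $b(x)=|x-\xi|^\beta$. Then $\varphi\le d^\beta\le b$ near $z$,
with equality at $z$. By \eqref{E-radial} and \eqref{E-rho},
$$
\sL^-\varphi(z)\le\sL^-b(z)\le-2^h\mu\le-V(z)v^h(z),
$$
which implies the required inequality at $z$.

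Suppose next that $z\in U$. Then $\varphi(z)=\psi^\alpha(z)>0$, and
$\Phi=\varphi^{1/\alpha}$ touches $\psi$ from below at $z$. Put
$a=\alpha^{-1}\psi^{1-\alpha}(z)$. At $z$ we have $\grad\Phi=a\grad\varphi$
and, since $1/\alpha>1$, also $D^2\Phi\ge aD^2\varphi$. Thus, at $z$,
$$
\sL^-\varphi\le a^{-h}\sL^-\Phi\le-a^{-h}V\psi^h=-V(\alpha\psi^\alpha)^h .
$$
By \eqref{E-eps} we have $\alpha^2v\le\alpha\psi^\alpha\le v$ at $z$, and so
$$
\sL^-\varphi+Vv^h\le V\bigl(v^h-(\alpha\psi^\alpha)^h\bigr)
\le(1-\alpha^{2h})\mu\,v^h\quad\text{at }z .
$$

This proves \eqref{E-v}, which gives
$\lambda_\cO\ge\lambda-(1-\alpha^{2h})\mu$. Since $\mu$ does not depend on
$\alpha$, letting $\alpha\uparrow1$ yields $\lambda_\cO\ge\lambda$. \qed

\end{document}
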